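\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\title{A SHORT PROOF OF THE GU--XU RIGIDITY THEOREM\\
FOR MINIMAL SUBMANIFOLDS IN SPHERES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
Gu and Xu proved that a compact minimal submanifold of $S^{n+p}(1)$ with
sectional curvature at least $\frac{\sgn(p-1)p}{2(p+1)}$ is a totally geodesic
sphere, a Clifford hypersurface or the Veronese surface. Their argument rests
on the DDVV inequality, its equality case, and an earlier rigidity theorem of
Yau. We give a short proof which needs none of the three. It uses only the
Gauss equation, Simons' identity and the Cauchy--Schwarz inequality, and it
includes the classification of the borderline cases.
\end{abstract}

\section{Introduction}

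The rigidity theory of minimal submanifolds in spheres goes back to Simons
\cite{Simons}, Chern, do Carmo and Kobayashi \cite{Chern}, and Lawson
\cite{Lawson}, who assumed an upper bound for the second fundamental form.
Yau \cite{Yau} assumed instead a lower bound for the sectional curvature $K_M$.
He showed that a compact minimal submanifold $M^n$ of $S^{n+p}(1)$ with
$K_M\geq\frac{p-1}{2p-1}$ is a totally geodesic sphere, a Clifford hypersurface
\[
M_{k,n-k}=S^k\big(\sqrt{k/n}\big)\times S^{n-k}\big(\sqrt{(n-k)/n}\big)
\subset S^{n+1}(1),\qquad 0<k<n,
\]
or the Veronese surface, the standard minimal embedding in $S^4(1)$ of the real
projective plane of curvature $\frac13$. Itoh \cite{Itoh} obtained a rigidity
theorem with the constant $\frac{n}{2(n+1)}$. The following result of Gu and Xu
\cite{GuXu} improves both constants when $2<p<n$. All manifolds in this note are
connected and without boundary, and $n\geq2$. Orientability is not needed.

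\medskip\noindent
\textbf{Theorem 1 (Gu--Xu).} \emph{Let $M^n$ be a compact minimal submanifold
immersed in $S^{n+p}(1)$ with
\[
K_M\geq\frac{\sgn(p-1)\,p}{2(p+1)}.
\]
Then $M$ is a totally geodesic sphere, or $p=1$ and $M$ covers a Clifford
hypersurface, or $n=p=2$ and $M$ covers a Veronese surface.}

\medskip
The difficulty lies in the commutators of the shape operators $H_\alpha$. Gu and
Xu control them by the DDVV inequality
\[
\sum_{\alpha,\beta}\|[H_\alpha,H_\beta]\|^2\leq
\Big(\sum_\alpha\|H_\alpha\|^2\Big)^2,
\]
proved by Lu \cite{Lu} and by Ge and Tang \cite{Ge}. They use its equality case
to reduce to $p\leq2$, and then appeal to Yau's theorem.

The purpose of this note is to give a simpler proof. We observe that the weaker
inequality
\[
\sum_{\alpha,\beta}\|[H_\alpha,H_\beta]\|^2\leq
p\sum_{\alpha,\beta}\big(\tr H_\alpha H_\beta\big)^2
\tag{$*$}
\]
already gives the same pinching constant, and that $(*)$ can be proved directly.
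Its proof comes down to the single chain of inequalities \eqref{key} below, which
also leads to the equality case.

\medskip\noindent
\textbf{Remark 1.} The analytic part of the proof is Yau's parameter method
\cite{Yau}, with the parameter chosen as in \cite{GuXu}. The shape of $(*)$ and
the symmetrization \eqref{sym} are modelled on Itoh's estimate \cite{Itoh}, which
has $n$ in place of $p$. The bound \eqref{claim} is a special case of Lu's
inequality \cite[Lemma 2]{Lu}, and the weights \eqref{weights} come from Lu's
proof. Lu treats these weights by a case analysis of eigenvalue gaps and a
determinant computation, and needs a further extremal argument to reach the DDVV
inequality. Wu \cite{Wu} reproved Lu's inequality by Lagrange multipliers and
corrected its equality case. Liu and Yang \cite{LiuYang} recently refined it by an
induction on the gaps. We replace all of this by a Gram matrix estimate of the kind
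familiar from the Boas--Bellman inequality and from the Anderson--Morley bound for
graph Laplacians \cite{Anderson}. We have not found this shortcut, or the treatment
of equality below, in the literature.

\medskip
Let $F^{n+p}(c)$ be the complete simply connected space form of curvature $c$. Gu
and Xu also consider submanifolds of $F^{n+p}(c)$ with parallel mean curvature.
They handle $p\leq2$ by quoting earlier classifications, which we do not revisit.
Their result for $p\geq3$ follows from Theorem 1 by a classical reduction.

\medskip\noindent
\textbf{Theorem 2 (Gu--Xu).} \emph{Let $M^n$ be a compact submanifold of
$F^{n+p}(c)$, $p\geq3$, with parallel mean curvature vector of length $H>0$. If
$c+H^2>0$ and
\[
K_M\geq\frac{p-1}{2p}\,(c+H^2),
\]
then $M$ is a totally umbilical sphere, or $n=2$, $p=3$ and $M$ covers a Veronese
surface in $S^4\big(1/\sqrt{c+H^2}\big)$.}

\section{Notation and lemmas}

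Let $f:M^n\to S^{n+p}(1)\subset\mathbb R^{n+p+1}$ be a minimal isometric immersion
with second fundamental form $h$. Choose orthonormal tangent vectors $e_i$,
$1\leq i\leq n$, and orthonormal normal vectors $e_\alpha$,
$n+1\leq\alpha\leq n+p$. The matrices $H_\alpha=(h^\alpha_{ij})$ are symmetric and
trace-free. With $\langle A,B\rangle=\tr(AB^t)$ and $\|A\|^2=\langle A,A\rangle$,
set
\[
S=\sum_\alpha\|H_\alpha\|^2,\qquad
N=\sum_{\alpha,\beta}\|[H_\alpha,H_\beta]\|^2,\qquad
Y=\sum_{\alpha,\beta}\langle H_\alpha,H_\beta\rangle^2 .
\]
These functions do not depend on the frames. Write $K_{ij}$ for the sectional
curvature of the plane $e_i\wedge e_j$, $i\neq j$. The Gauss equation and Simons'
identity \cite{Simons,Chern} read
\begin{gather}
K_{ij}=1+\sum_\beta\big(h^\beta_{ii}h^\beta_{jj}-(h^\beta_{ij})^2\big),
\label{gauss}\\
\tfrac12\Delta S=|\nabla h|^2+nS-N-Y.\label{simons}
\end{gather}
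If $A=\diag(\lambda_1,\dots,\lambda_n)$ and $B=(b_{ij})$ is symmetric, then
\begin{equation}\label{comm}
\|[A,B]\|^2=2\sum_{i<j}(\lambda_i-\lambda_j)^2b_{ij}^2 .
\end{equation}

The first lemma is Yau's computation \cite{Yau}.

\medskip\noindent
\textbf{Lemma 1.} \emph{If $K_M\geq\kappa$ at a point, then
$\frac12N+Y\leq(1-\kappa)nS$ there. If equality holds, then $K_{ij}=\kappa$
whenever $e_i,e_j$ are eigenvectors of some $H_\alpha$ with different eigenvalues.}

\medskip\noindent
\textbf{Proof.} Fix $\alpha$ and choose the $e_i$ so that
$H_\alpha=\diag(\lambda_1,\dots,\lambda_n)$. Since all traces vanish,
\[
\sum_{i<j}(\lambda_i-\lambda_j)^2=n\|H_\alpha\|^2,\qquad
\sum_{i<j}(\lambda_i-\lambda_j)^2h^\beta_{ii}h^\beta_{jj}
=-\langle H_\alpha,H_\beta\rangle^2 .
\]
Hence, by \eqref{gauss} and \eqref{comm},
\[
0\leq\sum_{i<j}(\lambda_i-\lambda_j)^2(K_{ij}-\kappa)
=(1-\kappa)n\|H_\alpha\|^2-\sum_\beta\Big(\langle H_\alpha,H_\beta\rangle^2
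+\tfrac12\|[H_\alpha,H_\beta]\|^2\Big).
\]
Summing over $\alpha$ gives both assertions. \hfill$\Box$

\medskip
The next lemma takes the place of the DDVV inequality.

\medskip\noindent
\textbf{Lemma 2.} \emph{We have $N\leq pY$. If $p\geq2$ and $N=pY>0$ at a point,
then $p=2$ and, in suitable frames and for some $\mu>0$,
\begin{equation}\label{normal}
H_{n+1}=\begin{pmatrix}\mu&0\\0&-\mu\end{pmatrix}\oplus0,\qquad
H_{n+2}=\begin{pmatrix}0&\mu\\\mu&0\end{pmatrix}\oplus0 .
\end{equation}}

\noindent
\textbf{Proof.} Choose the normal frame so that
$\langle H_\alpha,H_\beta\rangle=s_\alpha\delta_{\alpha\beta}$, and discard the
$H_\alpha$ that vanish. The matrices $E_\alpha=H_\alpha/\sqrt{s_\alpha}$ form an
orthonormal basis of a space $W$ of dimension $r\leq p$. Put
$T(A)=\sum_\beta\|[A,E_\beta]\|^2$. Then $Y=\sum s_\alpha^2$, and
$s_\alpha s_\beta\leq\frac12(s_\alpha^2+s_\beta^2)$ gives
\begin{equation}\label{sym}
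N=\sum_{\alpha,\beta}s_\alpha s_\beta\|[E_\alpha,E_\beta]\|^2
\leq\sum_\alpha s_\alpha^2\,T(E_\alpha).
\end{equation}
So it suffices to show that
\begin{equation}\label{claim}
T(A)\leq r\qquad\text{for all }A\in W\text{ with }\|A\|=1 .
\end{equation}

Choose the tangent frame so that $A=\diag(\lambda_1,\dots,\lambda_n)$ with
$\lambda_1\geq\dots\geq\lambda_n$. For $i<j$ let $F_{ij}$ be the matrix with
$1/\sqrt2$ in the places $(i,j)$, $(j,i)$ and zeros elsewhere. Let
$w_{ij}=\sum_\beta\langle E_\beta,F_{ij}\rangle^2$ be the squared length of its
projection to $W$. Then
\begin{equation}\label{weights}
T(A)=\sum_{i<j}w_{ij}(\lambda_i-\lambda_j)^2,\qquad
0\leq w_{ij}\leq1,\qquad \sum_{i<j}w_{ij}\leq r-1 .
\end{equation}
The identity is \eqref{comm}. For the last bound, apply Bessel's inequality to each
$E_\beta$ and the orthonormal system $\{A\}\cup\{F_{ij}\}$, sum over $\beta$, and
use $\sum_\beta\langle E_\beta,A\rangle^2=1$.

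Now put $c_{ij}=w_{ij}(\lambda_i-\lambda_j)\geq0$ and
$u=\sum_{i<j}c_{ij}(e_i-e_j)$. Then $T(A)$ is the inner product of $u$ with the
unit vector $\sum\lambda_ie_i$. The vectors $e_i-e_j$ have squared length $2$, and
any two different ones have inner product at most $1$. Therefore
\begin{equation}\label{key}
T(A)^2\leq|u|^2\leq\Big(\sum c_{ij}\Big)^2+\sum c_{ij}^2
\leq\Big(\sum w_{ij}+\max w_{ij}\Big)T(A)\leq r\,T(A),
\end{equation}
where the first and third steps use the Cauchy--Schwarz inequality. This proves
\eqref{claim}, and hence $N\leq pY$.

Suppose that $p\geq2$ and $N=pY>0$. Then $r=p$ and $T(E_\alpha)=p$ for all
$\alpha$. The quadratic form $p\|A\|^2-T(A)$ on $W$ is nonnegative and has trace
zero, so $T(A)=p$ for \emph{every} unit $A\in W$. Equality in \eqref{key} forces
some $w_{ij}=1$, that is, $F_{ij}\in W$. Take this matrix as a new $A$ and
diagonalize it. Its eigenvalues are $1/\sqrt2,0,\dots,0,-1/\sqrt2$, so
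\eqref{weights}, with the new weights, gives
\[
p=T(A)\leq2w_{1n}+\tfrac12(p-1-w_{1n})\leq\tfrac p2+1 .
\]
Thus $p=2$ and $w_{1n}=1$, so $A$ and $F_{1n}$ form an orthonormal basis of $W$.
Since $N>0$, equality in \eqref{sym} gives $s_{n+1}=s_{n+2}$. An orthogonal change
of the normal frame therefore makes $H_{n+1}$, $H_{n+2}$ equal to
$\sqrt{s_{n+1}}\,A$, $\sqrt{s_{n+1}}\,F_{1n}$. Exchanging $e_2$ and $e_n$ gives
\eqref{normal}. \hfill$\Box$

\medskip
The last lemma is classical (cf.\ \cite{Strubing}).

\medskip\noindent
\textbf{Lemma 3.} \emph{Suppose that two complete $n$-dimensional submanifolds of
$S^{n+p}(1)$ with $\nabla h=0$ have the same matrices $H_\alpha$ in some frames at
one point of each. Then their images are congruent.}

\medskip\noindent
\textbf{Proof.} After an isometry of the sphere, the two points and their frames
coincide. Along the geodesic with initial velocity $\sum v_ie_i$, transport the
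$e_i$ by the tangent connection and the $e_\alpha$ by the normal connection. The
$h^\alpha_{ij}$ stay constant, and in $\mathbb R^{n+p+1}$
\[
f'=\sum_iv_ie_i,\qquad
e_i'=-v_if+\sum_{j,\alpha}v_jh^\alpha_{ij}e_\alpha,\qquad
e_\alpha'=-\sum_{i,j}v_jh^\alpha_{ij}e_i .
\]
This linear system and its initial data are the same for both submanifolds. So the
two maps $f\circ\exp$ coincide, and by completeness so do the images.
\hfill$\Box$

\section{Proof of the theorems}

\noindent
\textbf{Proof of Theorem 1.} Put $m=\sgn(p-1)p$ and $\kappa=\frac{m}{2(m+1)}$, so
that the hypothesis is $K_M\geq\kappa$. We have $N\leq mY$, by Lemma 2 if $p\geq2$
and because $N=0$ if $p=1$. Together with Lemma 1 this gives
\begin{equation}\label{chain}
(1-\kappa)(N+Y)=\tfrac12N+Y-\frac{mY-N}{2(m+1)}
\leq\tfrac12N+Y\leq(1-\kappa)nS .
\end{equation}
Hence $N+Y\leq nS$. Integrating \eqref{simons} against the Riemannian measure, we
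find that $\nabla h=0$ and that equality holds throughout \eqref{chain}. In
particular $S$ is constant. If $S=0$, then $M$ is a totally geodesic sphere. Assume
that $S>0$. Then $N=mY$, $Y>0$, and the equality statement of Lemma 1 applies.

When $p=1$, we have $\kappa=0$, so any two different principal curvatures satisfy
$1+\lambda_i\lambda_j=0$. As $H_{n+1}$ is nonzero and trace-free, there are exactly
two of them. They are $\sqrt{(n-k)/k}$ and $-\sqrt{k/(n-k)}$, with multiplicities
$k$ and $n-k$, for some $0<k<n$.

When $p\geq2$, Lemma 2 gives $p=2$, hence $\kappa=\frac13$, and the normal form
\eqref{normal}. If $n\geq3$, then $K_{13}=1$ by \eqref{gauss}, while
$K_{13}=\frac13$ by Lemma 1. So $n=2$, and $\frac13=K_{12}=1-2\mu^2$ determines
$\mu$.

The models $M_{k,n-k}$ and the Veronese surface satisfy the hypotheses of the
theorem and have $S>0$. By what we have just proved, they too have $\nabla h=0$ and
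the matrices $H_\alpha$ found above. By Lemma 3, $f(M)$ is congruent to the
corresponding model. Since the model is embedded and $M$ is compact, $f$ is a
Riemannian covering onto its image. \hfill$\Box$

\medskip\noindent
\textbf{Proof of Theorem 2.} We follow Yau's reduction \cite{Yau}. Let $\xi$ be the
mean curvature vector and $\bar c=c+H^2$. The shape operator $B$ in the parallel
direction $\xi/H$ is a Codazzi tensor with constant trace $nH$. In an eigenframe of
$B$, with eigenvalues $\lambda_i$, the Bochner formula for such tensors
\cite{ChengYau} is
\[
\tfrac12\Delta\|B\|^2=|\nabla B|^2+\sum_{i<j}(\lambda_i-\lambda_j)^2K_{ij}.
\]
Since $K_M>0$, integration gives $B=H\,\mathrm{Id}$.

Realize $F^{n+p}(c)$ as Euclidean space if $c=0$, and otherwise as the standard
quadric in Euclidean or Lorentzian space. In the flat ambient space the immersion
$f$ has mean curvature vector $\eta=\xi-cf$, with $\langle\eta,\eta\rangle=\bar c$
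and $d\eta=-\bar c\,df$. So $z=f+\eta/\bar c$ is constant, and $M$ lies in
\[
\{y\in F^{n+p}(c):\langle y-z,y-z\rangle=1/\bar c\},
\]
a totally umbilical sphere $S^{n+p-1}(1/\sqrt{\bar c})$. The vector
$\eta=-\bar c\,(f-z)$ is normal to this sphere, so $M$ is minimal in it. After
rescaling, Theorem 1 in codimension $p-1\geq2$ gives the result. \hfill$\Box$

\end{document}
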